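\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Algebraic ellipsoids are determined by their surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an ellipsoid algebraic if its semi-axes are algebraic numbers. We decide in which dimensions such an ellipsoid can be recovered from its surface area alone, and we treat the analogous question for arcs of conics.
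\begin{enumerate}
\item The areas of two algebraic ellipsoids in $\R^3$ have a \emph{transcendental quotient} unless the ellipsoids are similar. In particular, equal area implies congruence. The same holds for the mean width, and for ellipses.
\item Both statements \emph{fail} in $\R^n$ for every $n\geq4$.
\item The lengths of algebraic arcs on two non-similar conics are, together with $1$, \emph{linearly independent} over $\Qbar$.
\end{enumerate}
The proofs combine the Analytic Subgroup Theorem with a count of zeros for the Green functions of rectangular tori.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic integrals first arose as lengths and areas. In 1775 Landen \cite{landen} expressed an arc of a hyperbola through arcs of two ellipses, and Legendre later reduced the area of an ellipsoid to integrals of the first and second kind. The arithmetic nature of these numbers was settled by Schneider \cite{schneider} in 1937. His theorems imply that the perimeter of an ellipse with algebraic semi-axes is transcendental, and so is the mean width of an ellipsoid with three distinct algebraic semi-axes. In this paper we ask when two such numbers can coincide.

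\subsection{Ellipsoids}

Gusakova and Zaporozhets conjectured in 2017 that an ellipsoid in $\R^n$ is determined up to congruence by its $n$ intrinsic volumes. This was proved for $n=3$ by Petrov and Tarasov \cite{PT}, and recently for all $n$ by Myroshnychenko, Tatarko and Yaskin \cite{MTY}. For real semi-axes no smaller number of continuous invariants can suffice.

We call an ellipsoid \emph{algebraic} if its semi-axes are algebraic numbers. There are only countably many of these up to congruence, so that one invariant might be enough. Can two non-congruent algebraic ellipsoids have the same area? We have not found this arithmetic version of the problem in print, and we know of no earlier answer in $\R^3$, even for integer semi-axes.

\begin{thm}[See Corollary~\ref{cor:main} and Proposition~\ref{prop:high}]\label{thm:intro}
Let $n\geq2$. Algebraic ellipsoids in $\R^n$ are determined up to congruence by their surface area if and only if $n\leq3$. For $n\leq 3$ the quotient of the areas of two non-similar algebraic ellipsoids is even transcendental. The same statements hold for the mean width.
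\end{thm}

\subsection{Arcs of Conics}

Consider a non-degenerate conic in the Euclidean plane whose equation has real algebraic coefficients. An \emph{algebraic arc} on it is a compact arc of positive length whose end points have algebraic coordinates. A complete ellipse is allowed.

\begin{thm}[See Theorem~\ref{thm:arcs}]\label{thm:intro_arcs}
Let $L$ and $\tilde L$ be the lengths of algebraic arcs on two conics which are not similar. Then $1,L,\tilde L$ are linearly independent over $\Qbar$.
\end{thm}

Thus a single algebraic arc of known length determines the eccentricity. It also follows that the two ellipses in Landen's theorem cannot be replaced by one, for any algebraic choice of the hyperbola and of the arc.

\subsection{Method of Proof}

Linear relations between complete elliptic periods were studied by Baker, Coates and Masser, see \cite{masser}. The general tool is W\"ustholz's Analytic Subgroup Theorem \cite{W}. Huber and W\"ustholz \cite{HW} applied it to universal vector extensions and showed that all linear relations between $1$-periods come from morphisms of $1$-motives. Section~\ref{sec:trans} is a special case of their argument, made explicit. It shows that a coincidence of two areas is caused by an isogeny which respects a point and a differential of the second kind.

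This does not yet decide the question. The degree of the isogeny is unknown, and every degree leads to a different system of algebraic equations for the semi-axes. The algebraic independence results for periods announced in December 2026 (see \cite{OpenAI} and the account in \cite{xiang}) leave the same systems to be solved. We do not use these results.

Our contribution is to exclude all degrees at once. We extract two real numbers which every such isogeny has to preserve. They are essentially the value and the derivative, at one point, of the gradient of the Green function of a rectangular torus. We then show by the argument principle that the gradients for two different tori are never tangent.

\subsection{Structure of the Paper}

Section~\ref{sec:lattices} is purely analytic and contains the result on tangency. Section~\ref{sec:trans} supplies the transcendence input. Ellipsoids are treated in Section~\ref{sec:ellipsoids} and conics in Section~\ref{sec:conics}.

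\section{Rectangular Lattices}\label{sec:lattices}

\subsection{Set-up and Notation}

All lattices are \emph{rectangular}, i.e.\ of the form
\[ \Lambda=\Z p+\Z iq,\qquad p,q>0. \]
We put $A=pq$ and write $\wp,\zeta$ for the Weierstra\ss\ functions of $\Lambda$. Objects attached to a second lattice $\tilde\Lambda$ carry a tilde. The following facts can be found in \cite[Chapters XX--XXII]{WW}.

We have $\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)$ with real $e_1>e_2>e_3$ of sum zero, and every such triple arises from a unique rectangular lattice. The function $\wp$ is decreasing on $(0,p/2]$ with image $[e_1,\infty)$. The quasi-periods are defined by $\zeta(z+w)=\zeta(z)+\eta(w)$ for $w\in\Lambda$. The number $\eta(p)$ is real. We extend $\eta$ to an $\R$-linear map $\C\to\C$. The Legendre relation $iq\,\eta(p)-p\,\eta(iq)=2\pi i$ then becomes
\begin{equation}\label{eq:legendre}
\eta(z)=\frac{\eta(p)}{p}\,z-\frac{2\pi i}{A}\im z .
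\end{equation}

\begin{defn}
We put
\[ f_\Lambda(z)=A\Big(\zeta(z)-\frac{\eta(p)}{p}\,z\Big),\qquad
Z_\Lambda(z)=f_\Lambda(z)+2\pi i\im z . \]
\end{defn}

The function $f_\Lambda$ is meromorphic and odd. For $c>0$ it satisfies
\begin{equation}\label{eq:scale}
f_{c\Lambda}(cz)=c\,f_\Lambda(z).
\end{equation}
By \eqref{eq:legendre} we have $Z_\Lambda=A(\zeta-\eta)$, hence $Z_\Lambda$ is $\Lambda$-periodic. Its real and imaginary parts are harmonic outside $\Lambda$, and
\begin{equation}\label{eq:pole}
Z_\Lambda(z)=A/z+o(1)\qquad\text{as } z\to0 .
\end{equation}
Up to a constant factor, $Z_\Lambda$ is the Hecke form, i.e.\ the $z$-derivative of the Green function of $\C/\Lambda$, see \cite{LW}. Its signs are well known. We include the argument.

\begin{lemma}\label{lem:signs}
Let $z=x+iy\notin\Lambda$.
\begin{enumerate}
\item We have $\re Z_\Lambda(z)=0$ for $x\in\frac p2\Z$ and $\re Z_\Lambda(z)>0$ for $0<x<p/2$.
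\item We have $\im Z_\Lambda(z)=0$ for $y\in\frac q2\Z$ and $\im Z_\Lambda(z)<0$ for $0<y<q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Z_\Lambda$ is odd and commutes with complex conjugation. If $x\in\frac p2\Z$, then $-\bar z\equiv z$ modulo $\Lambda$. If $y\in\frac q2\Z$, then $\bar z\equiv z$. This gives the two vanishing statements.

The function $\re Z_\Lambda$ is harmonic and non-constant on the cylinder $(0,p/2)\times\R/q\Z$. It vanishes on the boundary away from the origin. At the origin its lower limit is non-negative by \eqref{eq:pole}. By the maximum principle it is positive. The same reasoning applies to $-\im Z_\Lambda$ on $\R/p\Z\times(0,q/2)$.
\end{proof}

\subsection{The Key Comparison}

\begin{prop}\label{prop:tangent}
Let $\Lambda,\tilde\Lambda$ be rectangular lattices and $0<u\leq\min(p,\tilde p)/2$. If
\[ f_\Lambda(u)=f_{\tilde\Lambda}(u)\quad\text{and}\quad f'_\Lambda(u)=f'_{\tilde\Lambda}(u), \]
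then $\Lambda=\tilde\Lambda$.
\end{prop}

\begin{proof}
Assume $\Lambda\neq\tilde\Lambda$. The term $2\pi i\im z$ does not depend on the lattice, hence
\[ D:=f_\Lambda-f_{\tilde\Lambda}=Z_\Lambda-Z_{\tilde\Lambda}. \]
The first expression shows that $D$ is meromorphic and odd. The second allows us to apply Lemma~\ref{lem:signs}. Near the origin we have
\begin{equation}\label{eq:poleD}
D(z)=(A-\tilde A)/z+o(1).
\end{equation}
We show that $u$ is not a multiple zero of $D$. There are three cases.

\smallskip
\textbf{Case $p\neq\tilde p$ and $q\neq\tilde q$.}
Put $p_0=\min(p,\tilde p)$ and $q_0=\min(q,\tilde q)$. Let $R$ be the rectangle $|x|\leq p_0/2$, $|y|\leq q_0/2$. On its right side one of $\re Z_\Lambda$, $\re Z_{\tilde\Lambda}$ vanishes identically and the other is positive. Hence $\re D$ has no zero there. In the same way $\im D$ has no zero on the upper side. As $D$ is odd, each of the four closed sides is mapped into an open half plane bounded by a coordinate axis.

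It follows that $D$ has no zero on $\partial R$, and that its argument changes by less than $\pi$ in absolute value along each side. The winding number of $D$ along $\partial R$ is therefore at most $1$. The only possible pole in $R$ is a simple pole at $0$. By the argument principle $D$ has at most two zeros in $R$, counted with multiplicity. Multiple zeros at $u$ and $-u$ would give at least four.

\smallskip
\textbf{Case $p=\tilde p$.}
We may assume $q<\tilde q$, so that $A<\tilde A$. The function $\im D$ is harmonic on the cylinder $\R/p\Z\times(0,q/2)$. It is positive for $y=q/2$ and vanishes for $y=0$ away from the origin. At the origin its lower limit is non-negative by \eqref{eq:poleD}. Hence $\im D>0$ on the cylinder. On the other hand, the imaginary part of a non-constant holomorphic function with a multiple zero at $u$ takes both signs on every upper half disc centred at $u$.

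\smallskip
\textbf{Case $q=\tilde q$.}
We may assume $p<\tilde p$, so that $A<\tilde A$. The function $\re D$ is harmonic on $(0,p/2)\times\R/q\Z$. It is negative for $x=p/2$ and vanishes for $x=0$ away from the origin. At the origin its upper limit is non-positive by \eqref{eq:poleD}. Hence $\re D<0$ for $0<x\leq p/2$, and $D(u)\neq0$.
\end{proof}

\section{Relations between Real Periods}\label{sec:trans}

\subsection{The Transcendence Input}

We use two published results. By a \emph{logarithm} we mean a number $\lambda\in\C$ with $e^\lambda\in\Qbar$.

\begin{thm}[Baker {\cite[Theorems~2.1 and 2.2]{baker}}]\label{thm:baker}
If $\lambda_1,\dots,\lambda_r$ are logarithms which are linearly independent over $\Q$, then $1,\lambda_1,\dots,\lambda_r$ are linearly independent over $\Qbar$. In particular, a $\Qbar$-linear combination of logarithms is zero or transcendental.
\end{thm}

\begin{thm}[W\"ustholz \cite{W}, in the form {\cite[Theorem~6.2]{HW}}]\label{thm:ast}
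Let $G$ be a connected commutative algebraic group over $\Qbar$ and $v\in\Lie(G)_\C$ with $\exp_G(v)\in G(\Qbar)$. Then there is a connected algebraic subgroup $H\subset G$ over $\Qbar$ such that $v\in\Lie(H)_\C$ and such that every linear form over $\Qbar$ which vanishes at $v$ vanishes on $\Lie(H)$.
\end{thm}

The next lemma turns one relation into relations for a whole lattice of periods. It is the part of the Subgroup Theorem for $1$-motives \cite[Theorem~9.7]{HW} that we need.

\begin{lemma}\label{lem:periods}
Let $G$ and $v$ be as in Theorem~\ref{thm:ast}, and let $V\subset G$ be a vector subgroup with quotient $G_0$. Let $\ell$ be a linear form on $\Lie(G)$ over $\Qbar$ with $\ell(v)=0$. Then there is a connected algebraic subgroup $B\subset G_0$ such that
\begin{enumerate}
\item the image of $v$ lies in $\Lie(B)_\C$;
\item $\ell(\gamma)=0$ for every $\gamma\in\ker(\exp_G)$ whose image lies in $\Lie(B)_\C$.
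\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the image of the group $H$ of Theorem~\ref{thm:ast}. Then (1) holds. Given $\gamma$ as in (2), choose $h\in\Lie(H)_\C$ with the same image in $\Lie(B)_\C$. Then $h-\gamma\in\Lie(V)_\C$, and $\exp_G(h-\gamma)=\exp_G(h)$ lies in $H\cap V$. In characteristic zero $H\cap V$ is a linear subspace of $V$, and $\exp_G$ identifies $\Lie(V)_\C$ with $V(\C)$. Hence $h-\gamma\in\Lie(H\cap V)_\C$. We conclude that $\gamma\in\Lie(H)_\C$, so $\ell(\gamma)=0$.
\end{proof}

\subsection{Real Periods of the Second Kind}

Assume that the numbers $e_j$ attached to $\Lambda$ are algebraic. Let $X$ be the corresponding elliptic curve over $\Qbar$ and $X^\natural$ its universal vector extension, an extension of $X$ by $\Ga$. There are coordinates $(z,s)$ on $\Lie(X^\natural)$, defined over $\Qbar$, with the following properties, see \cite{serre}.
\begin{itemize}
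\item The projection to $\Lie(X)$ is $(z,s)\mapsto z$.
\item The kernel of the exponential map is $\{(w,\eta(w))\mid w\in\Lambda\}$.
\item If $z\notin\Lambda$ and $\wp(z)\in\Qbar$, then $\exp(z,\zeta(z))\in X^\natural(\Qbar)$.
\end{itemize}

\begin{defn}\label{defn:datum}
A \emph{real datum} is a tuple $(\Lambda,\beta,u,s)$, where $\Lambda$ is a rectangular lattice with algebraic $e_j$, the number $\beta$ is real algebraic, $u>0$, and $\exp(u,s)\in X^\natural(\Qbar)$. Its \emph{period} $F$ and its \emph{invariant} $\kappa$ are
\[ F=s+\beta u,\qquad \kappa=A\Big(\beta+\frac{\eta(p)}{p}\Big). \]
\end{defn}

We also write $\Pi(z)=\eta(z)+\beta z$. On $\Lambda$ this gives the complete periods of the form $(\beta-\wp)\,dz$. By \eqref{eq:legendre},
\begin{equation}\label{eq:Pi}
A\,\Pi(z)=\kappa z-2\pi i\im z .
\end{equation}
The functions $z$ and $\im z$ are linearly independent over $\C$. In particular, the $\R$-linear map $\Pi$ does not vanish identically on $\Lambda$.

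\begin{prop}\label{prop:relation}
Suppose that the periods of two real data satisfy $\tilde F=\rho F+\delta$ with $\rho,\delta\in\Qbar$. Then
\[ \tilde\kappa=\kappa\qquad\text{and}\qquad \rho=\frac{\tilde u A}{u\tilde A}. \]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:periods} to
\begin{gather*}
G=\Ga\times X^\natural\times\tilde X^\natural,\qquad G_0=X\times\tilde X,\qquad v=(1;u,s;\tilde u,\tilde s),\\
\ell(t;z_1,s_1;z_2,s_2)=s_2+\tilde\beta z_2-\rho(s_1+\beta z_1)-\delta t .
\end{gather*}
We obtain an abelian subvariety $B\subset X\times\tilde X$ with $(u,\tilde u)\in\Lie(B)_\C$ such that
\begin{equation}\label{eq:all}
\tilde\Pi(\tilde w)=\rho\,\Pi(w)\qquad\text{for all }(w,\tilde w)\in\Lie(B)_\C\cap(\Lambda\times\tilde\Lambda).
\end{equation}
If $B=X\times\tilde X$, we may take $w=0$ and find that $\tilde\Pi$ vanishes on $\tilde\Lambda$. This is impossible. Hence $B$ is an elliptic curve, and $\Lie(B)_\C$ is the graph of multiplication by the positive real number $c=\tilde u/u$.

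The periods of $B$ span $\Lie(B)_\C$ over $\R$. Therefore \eqref{eq:all} implies $\tilde\Pi(cz)=\rho\,\Pi(z)$ for all $z\in\C$. By \eqref{eq:Pi} this reads
\[ \frac{c}{\tilde A}\,(\tilde\kappa z-2\pi i\im z)=\frac{\rho}{A}\,(\kappa z-2\pi i\im z). \]
The coefficients of $\im z$ give $\rho=cA/\tilde A$. The coefficients of $z$ then give $\tilde\kappa=\kappa$.
\end{proof}

\begin{cor}\label{cor:indep}
Let $F$ and $\tilde F$ be the periods of two real data.
\begin{enumerate}
\item \textup{(Schneider)} The number $F$ is transcendental.
\item If $\kappa\neq\tilde\kappa$, then $1,F,\tilde F$ are linearly independent over $\Qbar$.
\item If $\lambda\neq0$ is a logarithm, then $1,\lambda,F$ are linearly independent over $\Qbar$.
\end{enumerate}
\end{cor}

\begin{proof}
If $F$ were algebraic, we could apply Proposition~\ref{prop:relation} to two copies of the same datum with $\rho=0$, and it would give $\rho=1$. This proves (1). By (1), a non-trivial relation between $1,F,\tilde F$ has to involve $\tilde F$. Hence (2) follows from the proposition as well.

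As $\lambda$ is transcendental, a non-trivial relation in (3) has the form $F=\rho\lambda+\delta$. We apply Lemma~\ref{lem:periods} to $G=\Ga\times\Gm\times X^\natural$, the vector $(1;\lambda;u,s)$ and the linear form given by the relation. The resulting group $B\subset\Gm\times X$ surjects onto both factors because $\lambda\neq 0$ and $u\neq0$. No connected group of dimension one does so. Hence $B=\Gm\times X$. The periods $(0;0;w,\eta(w))$ now show that $\Pi$ vanishes on $\Lambda$, a contradiction.
\end{proof}

\section{Ellipsoids}\label{sec:ellipsoids}

\subsection{Mean Width as a Period}

For $a=(a_1,\dots,a_n)$ with $a_j\geq0$ we put
\[ m(a)=\int_{S^{n-1}}\big(a_1^2\xi_1^2+\dots+a_n^2\xi_n^2\big)^{1/2}\,d\sigma(\xi), \]
where $\sigma$ is the invariant probability measure. For positive $a_j$ the integrand is the support function of the ellipsoid with semi-axes $a_j$. Its mean width is therefore $2m(a)$. A linear map $T$ multiplies the area element of the unit sphere at $\xi$ by $|\det T|\cdot|(T^{t})^{-1}\xi|$. Hence the surface area of the ellipsoid is
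\begin{equation}\label{eq:area}
S(a)=|S^{n-1}|\;a_1\cdots a_n\;m(a_1^{-1},\dots,a_n^{-1}).
\end{equation}

For $n=3$ the number $m(a)$ is Carlson's integral $R_G(a_1^2,a_2^2,a_3^2)$, see \cite{carlson}. The next two formulas are classical. We derive them in the normalisation that we need.

\begin{lemma}\label{lem:triaxial}
Let $0\leq a_1<a_2<a_3$. Put $\beta=(a_1^2+a_2^2+a_3^2)/3$ and $e_j=\beta-a_j^2$. Let $\Lambda$ be the corresponding lattice and $u\in(0,p/2]$ the solution of $\wp(u)=\beta$. Then
\[ a_j^2=\wp(u)-e_j\qquad\text{and}\qquad 2m(a)=\zeta(u)+u\,\wp(u). \]
\end{lemma}

\begin{proof}
The first formula holds by definition. For $Q\geq0$ we have
\[ \sqrt Q=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-Q/t}\big)\,t^{-1/2}\,dt. \]
We take $Q=\sum a_j^2x_j^2$ and integrate over $x\in\R^3$ against $\pi^{-3/2}e^{-|x|^2}dx$. The mean of $|x|$ for this measure is $2/\sqrt\pi$. With $P(t)=\prod(t+a_j^2)$ we obtain
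\[ 4m(a)=\int_0^\infty\Big(\frac1{\sqrt t}-\frac{t}{\sqrt{P(t)}}\Big)dt. \]
Substitute $t=\wp(z)-\beta$ with $0<z\leq u$, so that $dt/\sqrt{P(t)}=-2\,dz$. This gives
\[ 4m(a)=\lim_{\varepsilon\to0^+}\Big(2\sqrt{\wp(\varepsilon)-\beta}-2\int_\varepsilon^u(\wp(z)-\beta)\,dz\Big)=2\zeta(u)+2\beta u, \]
because both $\sqrt{\wp(\varepsilon)-\beta}$ and $\zeta(\varepsilon)$ are $1/\varepsilon+O(\varepsilon)$.
\end{proof}

If the $a_j$ are algebraic, this exhibits $2m(a)$ as the period of the real datum $(\Lambda,\wp(u),u,\zeta(u))$.

\begin{lemma}\label{lem:spheroid}
Let $a=(b_0,b,b)$ with $b>0$, $b_0\geq0$ and $b_0\neq b$. Write $b_0=b\cosh\lambda$ with $\lambda\in(0,\infty)\cup i(0,\pi/2]$. Then
\[ 2m(a)=b\cosh\lambda+\frac{b\lambda}{\sinh\lambda}. \]
\end{lemma}

\begin{proof}
The coordinate $\xi_1$ is uniformly distributed on $[-1,1]$. Hence we have $m(a)=b\int_0^1(1+t^2\sinh^2\lambda)^{1/2}dt$. Now substitute $t\sinh\lambda=\sinh z$.
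\end{proof}

If $b_0$ and $b$ are algebraic, then $\lambda$ is a non-zero logarithm.

\subsection{The Main Result}

\begin{thm}\label{thm:main}
Let $a$ and $\tilde a$ be triples of non-negative real algebraic numbers, each with at most one entry equal to zero. If $m(\tilde a)/m(a)$ is algebraic, then $\tilde a$ is proportional to a permutation of $a$.
\end{thm}

\begin{proof}
Write $m(\tilde a)=\rho\,m(a)$ with $\rho>0$ algebraic. A triple has one, two or three distinct entries. Accordingly, $2m(a)$ is an algebraic number, a transcendental element of $\Qbar+\Qbar\lambda$ for a logarithm $\lambda$, or the period of a real datum. By Corollary~\ref{cor:indep} (1) and (3), the triples $a$ and $\tilde a$ have the same number of distinct entries. If this number is one, we are done.

\smallskip
\textbf{Case of two distinct entries.}
By Lemma~\ref{lem:spheroid} and Theorem~\ref{thm:baker}, the algebraic and the logarithmic parts of the relation hold separately:
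\[ \tilde b\cosh\tilde\lambda=\rho\,b\cosh\lambda,\qquad
\frac{\tilde b\,\tilde\lambda}{\sinh\tilde\lambda}=\frac{\rho\,b\,\lambda}{\sinh\lambda}. \]
On dividing we get $\sinh(2\tilde\lambda)/(2\tilde\lambda)=\sinh(2\lambda)/(2\lambda)$. For real $\lambda>0$ this function increases strictly from $1$ to $\infty$. For $\lambda=i\theta$ with $0<\theta\leq\pi/2$ it equals $\sin(2\theta)/(2\theta)$ and decreases strictly from $1$ to $0$. Hence $\tilde\lambda=\lambda$, which is the claim.

\smallskip
\textbf{Case of three distinct entries.}
We order both triples increasingly and use the real data of Lemma~\ref{lem:triaxial}. Their periods satisfy $\tilde F=\rho F$. By Proposition~\ref{prop:relation},
\begin{equation}\label{eq:two}
\tilde\kappa=\kappa,\qquad \frac{\tilde A\tilde F}{\tilde u}=\frac{AF}{u}.
\end{equation}
Since $\beta=\wp(u)$ and $F=\zeta(u)+\beta u$, the definition of $f_\Lambda$ gives
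\[ f'_\Lambda(u)=-\kappa,\qquad \frac{f_\Lambda(u)}{u}=\frac{AF}{u}-\kappa, \]
and likewise for $\tilde\Lambda$. Put $c=\tilde u/u$. From \eqref{eq:scale} and \eqref{eq:two} we obtain
\[ f_{c\Lambda}(\tilde u)=c\,f_\Lambda(u)=f_{\tilde\Lambda}(\tilde u),\qquad
f'_{c\Lambda}(\tilde u)=f'_\Lambda(u)=f'_{\tilde\Lambda}(\tilde u). \]
Moreover $0<\tilde u\leq\min(cp,\tilde p)/2$. Proposition~\ref{prop:tangent} shows that $\tilde\Lambda=c\Lambda$. By homogeneity of $\wp$ we conclude
\[ \tilde a_j^2=\tilde\wp(cu)-\tilde e_j=c^{-2}\big(\wp(u)-e_j\big)=c^{-2}a_j^2 .\qedhere \]
\end{proof}

\begin{cor}\label{cor:main}
Let $n\in\{2,3\}$. For two non-similar algebraic ellipsoids in $\R^n$, the quotient of the surface areas and the quotient of the mean widths are transcendental. Two algebraic ellipsoids with the same surface area, or with the same mean width, are congruent.
\end{cor}

\begin{proof}
For the mean width and $n=3$ the first claim is Theorem~\ref{thm:main}. For $n=2$ we use $m(a_1,a_2,0)=\frac\pi4\,m(a_1,a_2)$. By \eqref{eq:area}, the claim for the area follows on passing to the reciprocal semi-axes. Finally, similar ellipsoids with the same area or mean width are congruent.
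\end{proof}

\begin{rem}
Other periods of an ellipsoid behave differently. In the notation of Lemma~\ref{lem:triaxial}, the electrostatic capacity is the inverse of $\frac12\int_0^\infty P(t)^{-1/2}dt=u$. For $N\geq1$ consider the ellipsoid with squared semi-axes $(\wp(u/N)-e_j)/N^2$. If $a$ is algebraic, these ellipsoids are algebraic and pairwise non-congruent. All of them have capacity $1/u$.
\end{rem}

\subsection{Higher Dimensions}

\begin{prop}\label{prop:high}
Let $n\geq4$. There is an algebraic ellipsoid in $\R^n$ which is not a ball and has the same mean width as a ball of algebraic radius. The same holds for the surface area.
\end{prop}

\begin{proof}
It suffices to find positive algebraic $a_1,\dots,a_n$, not all equal, with $m(a)\in\Qbar$. For the area we then take the semi-axes $a_j^{-1}$ and use \eqref{eq:area}.

For $n=4$ the function $\xi_3^2+\xi_4^2$ is uniformly distributed on $[0,1]$. Hence
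\[ m(1,1,2,2)=\int_0^1\sqrt{1+3t}\;dt=\frac{14}{9}. \]

Let $n=r+4$ with $r\geq1$. Put $k^2=r/(r+3)$ and $\alpha=\sqrt{1-k^2}$. We take $a=(\alpha,\dots,\alpha,1,1,1,1)$. The function $t=(\xi_1^2+\dots+\xi_r^2)^{1/2}$ has density $\frac{r(r+2)}2\,t^{r-1}(1-t^2)$ on $[0,1]$, and the integrand of $m(a)$ is $\sqrt{1-k^2t^2}$. By the choice of $k$,
\[ \frac{d}{dt}\Big(t^r(1-k^2t^2)^{3/2}\Big)=r\,t^{r-1}(1-t^2)\sqrt{1-k^2t^2}. \]
This gives $m(a)=\frac{r+2}{2}\,\alpha^3$.
\end{proof}

Together with Corollary~\ref{cor:main} this proves Theorem~\ref{thm:intro}.

\section{Arcs of Conics}\label{sec:conics}

\subsection{The Invariant of a Conic}

Let $0<k<1$ and $k'=\sqrt{1-k^2}$. We write $K,E$ for the complete elliptic integrals of modulus $k$ and $K',E'$ for those of modulus $k'$. Let $\Lambda$ be the lattice with $e_1-e_3=1$ and $e_2-e_3=k^2$. Then $p=2K$, $q=2K'$ and $\wp(z)=e_3+\sn^{-2}z$. It follows that
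\begin{equation}\label{eq:jacobi}
e_1-\wp(t+iK')=\dn^2t,\qquad \wp(t+K)-e_2=\frac{k'^2}{\cn^2t}.
\end{equation}
Integrating the first identity over $[0,2K]$ gives
\begin{equation}\label{eq:E}
\eta(p)+e_1p=2E .
\end{equation}

\begin{lemma}\label{lem:conic}
The length of an algebraic arc on a non-circular ellipse or on a hyperbola is a non-zero algebraic multiple of the period of a real datum. The invariant of this datum is
\[ \kappa=\begin{cases}4EK'&\text{for an ellipse of eccentricity } k,\\
4(E-k'^2K)K'&\text{for a hyperbola of eccentricity } 1/k.\end{cases} \]
\end{lemma}

\begin{proof}
A Euclidean motion with algebraic coefficients brings the conic into the form $x^2/a^2\pm y^2/b^2=1$. The numbers $a,b,k$ and $e_j$ are algebraic.

In the case of an ellipse we may assume $b=ak'$. We use the parametrisation $(a\sn t,\,b\cn t)$. Its line element is
\[ a\dn^2t\;dt=a\,(e_1-\wp(z))\,dz,\qquad z=t+iK'. \]
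In the case of a hyperbola we have $ak'=bk$, and we may assume that the arc lies on the branch $x>0$. We use the parametrisation $(a\dn t/\cn t,\;bk'\sn t/\cn t)$ with $|t|<K$. Its line element is
\[ \frac{bk'}{\cn^2t}\,dt=-\frac b{k'}\,(e_2-\wp(z))\,dz,\qquad z=t+K. \]
Put $\beta=e_1$ in the first case and $\beta=e_2$ in the second. The arc corresponds to a horizontal segment from $z_1$ to $z_2$ which avoids $\Lambda$. The values $\wp(z_1)$ and $\wp(z_2)$ are algebraic by \eqref{eq:jacobi}. Put $u=z_2-z_1>0$ and $s=\zeta(z_2)-\zeta(z_1)$. Then $\exp(u,s)$ is a difference of two algebraic points of $X^\natural$. Hence $(\Lambda,\beta,u,s)$ is a real datum. Its period is $\int_{z_1}^{z_2}(\beta-\wp)\,dz$.

Finally $\kappa=q(\eta(p)+\beta p)$. The stated values follow from \eqref{eq:E} and $e_2=e_1-k'^2$.
\end{proof}

\begin{lemma}\label{lem:monotone}
The number $\kappa$ of Lemma~\ref{lem:conic} determines the conic up to similarity.
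\end{lemma}

\begin{proof}
Both $E$ and $K'$ are positive and strictly decreasing in $k$, and $EK'\to\pi/2$ as $k\to1$. Hence $\kappa$ is strictly decreasing and greater than $2\pi$ for ellipses.

Put $C=E-k'^2K=k^2\int_0^K\cn^2t\,dt$, and let $C'$ be the same expression for the modulus $k'$. Then $0<C<k^2K$ and $0<C'<k'^2K'$. The standard formulas $dC/dk=kK$ and $dK'/dk=-C'/(kk'^2)$ give
\[ \frac{d}{dk}(CK')=\frac{k^2k'^2KK'-CC'}{kk'^2}>0 . \]
Moreover $CK'\to\pi/2$ as $k\to1$. Hence $\kappa$ is strictly increasing and less than $2\pi$ for hyperbolas. Thus $\kappa$ determines the eccentricity.
\end{proof}

\subsection{Linear Independence}

\begin{thm}\label{thm:arcs}
Let $L$ and $\tilde L$ be the lengths of algebraic arcs on two conics which are not similar. Then $1,L,\tilde L$ are linearly independent over $\Qbar$.
\end{thm}

\begin{proof}
If neither conic is a circle or a parabola, we combine Lemmas~\ref{lem:conic} and \ref{lem:monotone} with Corollary~\ref{cor:indep}~(2).

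An algebraic arc on a circle of radius $r$ has length $r\theta$, where $i\theta$ is a non-zero purely imaginary logarithm. On the parabola $2ry=x^2$ we put $x=r\sinh t$. The line element is $r\cosh^2t\,dt$. Hence the length of an algebraic arc lies in $\Qbar+\frac r2\lambda$, where $\lambda=t_2-t_1$ is a non-zero real logarithm.

If exactly one of the conics is a circle or a parabola, the claim now follows from Corollary~\ref{cor:indep}~(3). As all circles are similar and all parabolas are similar, the remaining case is that of one circle and one parabola. Here $i\theta$ and $\lambda$ are linearly independent over $\Q$, and Theorem~\ref{thm:baker} applies.
\end{proof}

\end{document}
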